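\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
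\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}

\title{Cohomology Rings of Arbitrary Wonderful Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and relations for the cohomology ring of the wonderful model of any building set in a smooth variety. Intersections may be disconnected, restriction maps need not be surjective, and the same relations hold in singular cohomology, Chow theory, $K$-theory and cobordism. For toric arrangements we obtain a presentation that needs no equal sign bases, and we decide when the ring is generated in degree two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected variety over an algebraically closed field, and let $\G$ be a \emph{building set} of smooth subvarieties of $X$. The connected components of the intersections of members of $\G$ are called \emph{layers}. Blowing up the members of $\G$, the smaller ones first, produces the \emph{wonderful model} $Y(X,\G)$, in which their union has become a simple normal crossing divisor. One would like to read the cohomology ring of $Y(X,\G)$ from the layers. Two hypotheses recur in the work on this problem: that intersections are connected, and that the cohomology of $X$ surjects onto the cohomology of every layer. In this article we solve the problem with neither of them.

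Wonderful models appeared in \cite{FM94} for configuration spaces and in \cite{DP95} for subspace arrangements; the general construction is due to Li \cite{Li09}. The rings of these two families are described in \cite{FM94,Pet17} and in \cite{DP95,Yuz97,Gai97}. For connected intersections, Li computed the Chow groups additively \cite{Li09b}. Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG26} recently presented the Chow ring under both hypotheses above. Disconnected intersections are typical of toric arrangements, whose projective models were built in \cite{DG18}. Their cohomology was computed for well-connected building sets in \cite{DG19,GPS22}, and for all building sets by Giordani, Pagaria and Siconolfi \cite{GiPS24}. In the toric case the layers have trivial normal bundles and their cohomology comes from $X$; moreover the relations use bases of characters with the equal sign property. For other oriented cohomology theories, presentations are known for a single blowup and for $\overline{M}_{0,n}$ \cite{DZ26}, and for hyperplane arrangements \cite{LLPP24,GP26}.

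Our main result (Theorem \ref{thm:main}) covers every pair $(X,\G)$ and every oriented cohomology theory $h$. For $S\subseteq\G$ let $Z_S\subseteq X$ be the locus where $S$ is nested. We show that $h(Y(X,\G))$ is the quotient of the ring
\[
\bigoplus_{\mu\colon\G\to\NN} h(Z_{\supp\mu})\,t^\mu
\]
by one explicit family of relations. The input is the same as for a single blowup: the rings of the layers, the restriction and Gysin maps between them, and the Chern classes of their normal bundles. The formal group law of $h$ does not appear in the relations. Each boundary stratum has a similar presentation (Theorem \ref{thm:strata}).

When restrictions are surjective, one generator for each layer is enough (Theorem \ref{thm:surjective}). This contains the settings of both \cite{GGG26} and \cite{GiPS24}. For toric arrangements it gives an explicit presentation over every smooth complete fan adapted to the arrangement, with no use of projectivity or of equal sign bases (Theorem \ref{thm:toric}). It is observed in \cite{GiPS24} that divisors may fail to generate the cohomology ring; we determine exactly when they do (Theorem \ref{thm:generation}).

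Here is the plan of the paper. Section \ref{sec:nested} introduces the loci $Z_S$. In Section \ref{sec:blowups} we prove a pullback formula for subvarieties whose preimage is a divisor, and in Section \ref{sec:models} we follow the loci $Z_S$ through the blowups. The presentation is stated in Section \ref{sec:presentation}, where we also check that the relations hold. Section \ref{sec:additive} decomposes the cohomology according to admissible functions, and Section \ref{sec:proof} concludes the proof by reducing every monomial to admissible ones. Section \ref{sec:toric} contains the applications, and Section \ref{sec:strata} treats the strata.

\section{Nested loci of a building set}\label{sec:nested}

Varieties are smooth, separated and of finite type over a fixed algebraically closed field. They may be disconnected or empty. Subvarieties and points are closed, and intersections and preimages are scheme-theoretic. We often write $G$ for the singleton $\{G\}$.

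Let $X$ be a connected variety. Let $\G$ be a finite set of nonempty connected subvarieties, different from $X$, such that every intersection of members of $\G$ is smooth. The connected components of these intersections form the \emph{poset of layers} $\LL$. It is ordered by \emph{reverse} inclusion and has minimum $\hat0=X$. We write $\cd x$ for the codimension of a layer $x$. The \emph{factors} of $x$ are the elements of $F(x)=\max\G_{\leq x}$.

\begin{definition}
The set $\G$ is a \emph{building set} if the factors of every layer $x$ meet transversally along $x$.
\end{definition}

From now on $\G$ is a building set. The layers through a point $p$ form a lattice, in which the join is the component through $p$ of the intersection. Sending a layer $x$ to its conormal space $x^\perp\subseteq T_p^*X$ is an order embedding that turns joins into sums, and
\[
x^\perp=\bigoplus_{G\in F(x)}G^\perp .
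\]
Let $U_p$ be the complement of the layers that miss $p$. On $U_p$ all nonempty intersections are connected, so we have a building set of a \emph{simple} arrangement in the sense of \cite{Li09}. Thus our definition is the general one used in \cite{Li09,DG19,GiPS24}.

\begin{lemma}\label{lem:factors}
Let $F(x)=\{G_1,\dots,G_k\}$. Every $K\in\G_{\leq x}$ lies below exactly one $G_i$. If $y_i\leq G_i$ are layers and $y$ is their join at a point of $x$, then $F(y)=\bigsqcup_iF(y_i)$.
\end{lemma}

\begin{proof}
The first claim holds because $K^\perp\neq0$ and the sum of the $G_i^\perp$ is direct. If $K\leq y$ and $K\leq G_i$, then $K^\perp\subseteq(\bigoplus_jy_j^\perp)\cap G_i^\perp=y_i^\perp$. So $\G_{\leq y}$ is the disjoint union of the sets $\G_{\leq y_i}$, and elements of different sets are incomparable.
\end{proof}

\begin{definition}
A set $S\subseteq\G$ is \emph{nested at} $p$ if its members contain $p$ and every antichain $A\subseteq S$ is the set of factors of its join at $p$. The \emph{nested locus} $Z_S$ is the set of points at which $S$ is nested, and $S$ is \emph{nested} if $Z_S\neq\emptyset$. For $G\in S$ we put
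\[
d_S(G)=\cd G-\sum_{K\in\max S_{<G}}\cd K .
\]
\end{definition}

By \cite[Proposition 2.8]{FK04}, being nested at $p$ is the same as being a nest on $U_p$ in the sense of \cite{Li09}. The nested sets of \cite{GiPS24} are the pairs formed by a set $S$ and a component of $Z_S$. Note that $Z_\emptyset=X$ and $Z_G=G$, and that $Z_S\subseteq Z_{S'}$ for $S'\subseteq S$.

\begin{lemma}\label{lem:loci}
The nested loci have the following properties.
\begin{enumerate}
\item $Z_S$ is a union of components of $\bigcap_{G\in S}G$, each with set of factors $\max S$. Every layer $x$ is a component of $Z_{F(x)}$.
\item If $S$ is nested and $\max S\subseteq S'\subseteq S$, then $Z_{S'}=Z_S$.
\item If $H,H'\geq G$ are incomparable, then $\{H,H'\}$ is not nested.
\item If $S$ is nested and $G\in\max S$, then $Z_S$ has pure codimension $d_S(G)\geq1$ in $Z_{S\setminus G}$.
\item If $G\in\max\G$, then $Z_{S\cup G}=Z_S\cap G$.
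\end{enumerate}
\end{lemma}

\begin{proof}
(1) The join of a subset of $S$ is the same at all points of a component of $\bigcap_{G\in S}G$, and that component is the join of $\max S$. The last claim is Lemma \ref{lem:factors} with $y_i\in\{\hat0,G_i\}$.

(2) Let $p\in Z_{\max S}$ and let $A\subseteq S$ be an antichain. Split $A$ into the sets $A_{\leq K}$ for $K\in\max S$. The join of $A_{\leq K}$ at $p$ is the component of its intersection that contains $K$, so it does not depend on $p$. Computing it at a point of $Z_S$, we see that its set of factors is $A_{\leq K}$. By Lemma \ref{lem:factors}, $A$ is the set of factors of its join at $p$. Hence $Z_{\max S}\subseteq Z_S$.

(3) At a common point, $H^\perp\cap H'^\perp$ contains $G^\perp\neq0$.

(4) By (1), $Z_S$ has codimension $\sum_{K\in\max S}\cd K$ in $X$. By Lemma \ref{lem:factors}, $\max(S\setminus G)$ is the disjoint union of $(\max S)\setminus G$ and $\max S_{<G}$. This gives the codimension. It is positive because the components of the two loci have different factors.

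(5) Let $p\in Z_S\cap G$, and let $A\sqcup G$ be an antichain with $A\subseteq S$ and with join $w$ at $p$. Then $G\in F(w)$. Let $w'$ be the join of the other factors of $w$, and let $y$ be the join of $A$. No member of $A$ lies below $G$, so $y\leq w'$. From $G^\perp\oplus w'^\perp=w^\perp=G^\perp+y^\perp$ we get $y=w'$. Therefore $F(w)\setminus G=F(w')=A$.
\end{proof}

\begin{example}\label{ex:running}
Let $G_1,G_2$ be connected surfaces in a fourfold $X$, meeting transversally in $c$ points $z_1,\dots,z_c$. Then $\G=\{G_1,G_2\}$ is a building set and $Z_{\G}=\{z_1,\dots,z_c\}$. For $X=\PP^4$ and $c>1$, neither hypothesis of the introduction holds. Adding $z_1$ to $\G$ gives another building set, for which $Z_{\{G_1,G_2\}}=\{z_2,\dots,z_c\}$ is smaller than $G_1\cap G_2$.
\end{example}

\section{Pullbacks and blowups in oriented theories}\label{sec:blowups}

Let $h$ be an oriented ring cohomology theory with supports. We use the following properties.
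\begin{enumerate}[label=(H\arabic*)]
\item For a closed subset $C$ of a variety $X$ there is an $h(X)$-module $h_C(X)$, contravariant in the pair. It fits in a natural long exact sequence with $h(X)$ and $h(X\setminus C)$. Pullback on $h_C$ is bijective along a torsor under a vector bundle, and along an \'etale map that is an isomorphism over $C$.
\item A subvariety $i\colon Z\to X$ has a Gysin isomorphism $i_*\colon h(Z)\to h_Z(X)$. We keep the symbol $i_*$ after enlarging or forgetting the support. Gysin maps are functorial. They satisfy the projection formula, base change in transversal squares, and $i^*i_*\alpha=\alpha\,c_{\mathrm{top}}(N)$, where $N$ is the normal bundle.
\item Chern classes are natural and central, they satisfy the Whitney formula, and $c_q$ is nilpotent for $q>0$. If $N$ has rank $d$ on $Z$, then $h(\PP(N))$ is free over $h(Z)$ on $1,\xi,\dots,\xi^{d-1}$, where $\xi=c_1(\OO(-1))$.
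\item There is a power series $g$ with central coefficients in $h(\pt)$ and with $g(x,0)=1$ such that, for line bundles $L$ and $M$,
\[
c_1(L\otimes M)=c_1(M)+c_1(L)\,g(c_1(L),c_1(M)).
\]
\end{enumerate}
These hold for the theories of Panin and Smirnov on quasi-projective varieties \cite{Pan03,Pan09}, and on all varieties for a theory represented by an oriented motivic ring spectrum \cite[\S2]{Deg18}. Examples are motivic cohomology, algebraic $K$-theory and algebraic cobordism, and over $\CC$ singular cohomology with any coefficients. For singular and motivic cohomology $g=1$.

\begin{remark}\label{rem:grading}
Suppose that $h$ is graded, that Chern classes and the coefficients of $g$ have degree zero, and that pullbacks and Gysin maps preserve the degree. Then Theorems \ref{thm:main}, \ref{thm:additive} and \ref{thm:strata} also hold for the part of degree zero. Indeed, all the maps in their proofs are homogeneous, and the reduction in Section \ref{sec:proof} does not leave degree zero. We allow $h$ to denote such a part. This includes $K_0$ and the Chow ring $A^*$, which is the part $2q-p=0$ of motivic cohomology $H^{p,q}$.
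\end{remark}

Let $s$ be a section of a vector bundle $\EE$ on $X$, with zero scheme $Z(s)$, and let $o$ be the zero section. Put $e(\EE,s)=s^*o_*1\in h_{Z(s)}(X)$. This class is natural and maps to $c_{\mathrm{top}}(\EE)$ in $h(X)$. If $s$ is transversal to $o$, it is the Gysin image of $1\in h(Z(s))$.

\begin{lemma}\label{lem:euler}
Let $s,s'$ be sections of line bundles $L,M$ on a variety $X$.
\begin{enumerate}
\item If $L$ is a subbundle of $\EE$, then $e(\EE,s)=c_{\mathrm{top}}(\EE/L)\,e(L,s)$ in $h_{Z(s)}(X)$.
\item In $h_{Z(s)\cup Z(s')}(X)$ we have
\[
e(L\otimes M,s\otimes s')=e(M,s')+g(c_1(L),c_1(M))\,e(L,s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $P=\PP(L\oplus\OO)$ the map $\OO(-1)\to L$ gives a section $\hat s$ of $L(1)$. The complement of $C=Z(\hat s)$ is a vector bundle over $X$. Hence $h(P)\to h(P\setminus C)$ is onto and $h_C(P)\to h(P)$ is injective. So (1) for $\hat s$ and $L(1)\subseteq\EE(1)$ follows from the Whitney formula. The section $(s:1)\colon X\to P$ trivializes $\OO(1)$ and pulls $\hat s$ back to $s$, which proves (1).

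For (2) use $\PP(L\oplus\OO)\times_X\PP(M\oplus\OO)$ and $C=Z(\hat s)\cup Z(\hat s')$. The complement of $C$ is again a vector bundle over $X$. So the identity for $\hat s,\hat s'$ follows from (H4), and we pull it back as before.
\end{proof}

The next statement is a form of the excess intersection formula; compare \cite[Theorem 6.3]{Ful98} and Vishik's formula for normal crossing divisors \cite{Vis19}. We prove the version that we need.

\begin{proposition}\label{prop:pullback}
Let $f\colon Y\to X$ be a morphism of varieties, and let $i\colon Z\to X$ be a subvariety of pure codimension $d\geq1$ with normal bundle $N$. Suppose that $f^{-1}(Z)$ is a divisor $E=E_1+\dots+E_n$ with smooth summands. Let $j_l\colon E_l\to Y$ and $f_l\colon E_l\to Z$ be the natural maps, and put
\[
\lambda=c_1(\OO(E)),\qquad \epsilon_l=g\bigl(c_1(\OO(E_l)),\,c_1(\OO(E_1+\dots+E_{l-1}))\bigr).
\]
Then, for every $\alpha\in h(Z)$, we have in $h_E(Y)$
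\[
f^*i_*\alpha=\sum_{l=1}^n\sum_{q=0}^{d-1}\epsilon_l\,(-\lambda)^{d-1-q}\,j_{l*}f_l^*\bigl(\alpha\,c_q(N)\bigr).
\]
\end{proposition}

\begin{proof}
By (H1) and (H2) we may make a base change along a torsor under a vector bundle on $X$, or along an \'etale map $U\to X$ that is an isomorphism over $Z$. By the Jouanolou--Thomason lemma \cite[Proposition 4.4]{Wei89} we may thus assume that $X$ is affine.

We construct a tubular neighbourhood of $Z$. Let $\Gamma\subseteq X\times Z$ be the graph of $i$, with ideal $\II$, and let $\pr$ be the projection to $Z$. Differentiation along $X$ identifies $\II/\II^2$ with $\Omega_X|_Z$. Since $Z$ is affine, we can split $\Omega_X|_Z\simeq\Omega_Z\oplus N^\vee$. Since $X\times Z$ is affine, this splitting lifts to a map
\[
(a,s)\colon\pr^*\Omega_Z\oplus\pr^*N^\vee\to\II,
\]
which is onto near $\Gamma$. Let $U$ be the zero scheme of $a$. If a function in $\II$ has differential $\omega$ along $X$ at $(z,z)$, then it has differential $-\omega|_{T_zZ}$ along $Z$. So the $\dim Z$ local equations of $U$ have independent differentials along $Z$, and $U\to X$ is \'etale along $\Gamma$. A section of an \'etale map is open. Hence, after shrinking $U$ around $\Gamma$, the map $U\to X$ is \'etale, the preimage of $Z$ is $\Gamma$, and $\Gamma=Z(s)$.

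Replacing $X$ by $U$, we may assume that there is a retraction $\pr\colon X\to Z$ and that $Z$ is the zero scheme of a section $s$ of $\EE=\pr^*N$. The projection formula gives $i_*\alpha=\pr^*\alpha\cdot e(\EE,s)$. The section $f^*s$ has zero scheme $E$. It is therefore the canonical section $s_E$ of $\OO(E)$ followed by the inclusion of $\OO(E)$ as a subbundle of $f^*\EE$. By Lemma \ref{lem:euler}(1) and the Whitney formula,
\[
f^*i_*\alpha=f^*\pr^*\alpha\cdot\sum_{q=0}^{d-1}c_q(f^*\EE)(-\lambda)^{d-1-q}\cdot e(\OO(E),s_E).
\]
Lemma \ref{lem:euler}(2) gives $e(\OO(E),s_E)=\sum_l\epsilon_l\,j_{l*}1$. We conclude by the projection formula.
\end{proof}

We also need the usual blowup formula (see e.g.\ \cite{DZ26}) in a slightly perturbed basis.

\begin{lemma}\label{lem:blowup}
Let $Z\subseteq X$ have pure codimension $d\geq1$, and let $\sigma\colon\tilde X\to X$ be the blowup along $Z$, with exceptional divisor $j\colon E\to\tilde X$. Let $\xi=c_1(\OO(E)|_E)$ and $\epsilon=g(\xi,c_1(L))\in h(E)$, where $L$ is pulled back from a line bundle on $X$. Then the following maps are bijective:
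\begin{align*}
h(Z)^{d}&\to h(E), & (\alpha_0,\dots,\alpha_{d-1})&\mapsto\sum_q\alpha_q\,\epsilon^q\xi^q,\\
h(X)\oplus h(Z)^{d-1}&\to h(\tilde X), & (\beta,\alpha_1,\dots,\alpha_{d-1})&\mapsto\sigma^*\beta+\sum_qj_*(\alpha_q\,\epsilon^q\xi^{q-1}).
\end{align*}
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of $Z$ and put $\gamma=\sum_{q<d}c_q(N)(-\xi)^{d-1-q}$. The ideal $\mathfrak n\subseteq h(Z)$ generated by $c_1(L)$ and the $c_q(N)$, $q>0$, is nilpotent. Modulo $\mathfrak n$ we have $\epsilon\equiv1$ and $\gamma\equiv\pm\xi^{d-1}$. So by (H3) both $\{\epsilon^q\xi^q\}_{0\leq q<d}$ and $\{\epsilon^q\xi^{q-1}\}_{0<q<d}\cup\{\gamma\}$ are bases of $h(E)$ over $h(Z)$. The first basis gives the first claim.

By Proposition \ref{prop:pullback}, $\sigma^*i_*\alpha=j_*(\alpha\gamma)$ in $h_E(\tilde X)$, where $i$ is the inclusion of $Z$. The second basis then shows that our second formula defines a bijection $h_Z(X)\oplus h(Z)^{d-1}\to h_E(\tilde X)$. Add the summand $h(Z)^{d-1}$ to the terms $h_Z(X)$ and $h(X)$ of the long exact sequence of $(X,Z)$, and map the result to the sequence of $(\tilde X,E)$. Since $\tilde X\setminus E=X\setminus Z$, the five lemma applies.
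\end{proof}

\section{The tower of blowups}\label{sec:models}

We first describe one step of the construction. Let $G\in\max\G$, and let $\sigma\colon\tilde X\to X$ be the blowup along $G$. Write $\tilde G=E$ for the exceptional divisor and $\tilde K$ for the strict transform of $K\in\G\setminus G$. For simple arrangements, Li \cite[Proposition 2.8]{Li09} proved that $\tilde\G$ is again a building set of a simple arrangement, and that $S\subseteq\G$ is a nest if and only if $\tilde S$ is a nest.

\begin{lemma}\label{lem:step}
For any building set $\G$, the following hold.
\begin{enumerate}
\item $\tilde\G$ is a building set. A set $\tilde S$ is nested at $\tilde p$ if and only if its members contain $\tilde p$ and $S$ is nested at $\sigma(\tilde p)$.
\item The ideal $\II_K\OO_{\tilde X}$ equals $\II_{\tilde K}\II_E$ if $K<G$, and equals $\II_{\tilde K}$ otherwise.
\item If $G\notin S$, then $Z_{\tilde S}$ is the blowup of $Z_S$ along $Z_{S\cup G}$, with exceptional divisor $Z_{\tilde S\cup E}=Z_{\tilde S}\cap E$.
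\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Li's result on the open sets $U_p$. By Lemma \ref{lem:loci}(5), a member $K\neq G$ either contains $G$ or is transversal to it, which gives (2).

For (3) it suffices, by (1), to work over a point $p\in Z_S\cap G=Z_{S\cup G}$. Let $M$ and $M'$ be the joins at $p$ of $S_{<G}$ and of $S\setminus S_{<G}$. Then $M\supsetneq G$, and $M'$ is transversal to $G$. Choose a regular system of parameters at $p$ containing disjoint groups $x,y,z$ such that $\II_M=(x)$, $\II_G=(x,y)$ and $\II_{M'}=(z)$. By (2), the intersection of the members of $\tilde S$ has ideal $\II_E^{-1}\cdot(x)+(z)$. This is the ideal of the strict transform of $\{x=z=0\}$, which is $Z_S$ near $p$. The claim now follows from (1).
\end{proof}

Number $\G=\{G_1,\dots,G_m\}$ so that $G_i>G_j$ implies $i<j$. Put $Y_0=X$. Let $Y_k$ be the blowup of $Y_{k-1}$ along $G_k^{(k-1)}$, where $G^{(k)}\subseteq Y_k$ denotes the iterated transform of $G$. In $Y_{k-1}$ the transforms of $G_1,\dots,G_{k-1}$ are divisors. The generic points of $G_k,\dots,G_m$ have not been touched. So their transforms keep their codimensions and mutual inclusions, and none of them lies in one of those divisors. In particular $G_k^{(k-1)}$ is maximal, and Lemma \ref{lem:step} applies at every step.

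The \emph{wonderful model} is $\pi\colon Y=Y(X,\G)=Y_m\to X$. It is the closure of $X\setminus\bigcup_GG$ in $\prod_G\Bl_GX$ \cite[Proposition 2.13]{Li09}, so it does not depend on the numbering. We put $D_G=G^{(m)}$ and $D_S=\bigcap_{G\in S}D_G$. Let $Z_S^k\subseteq Y_k$ be the nested locus of the transform of $S$.

\begin{proposition}\label{prop:tower}
With this notation, the following hold.
\begin{enumerate}
\item The smooth divisors $D_G$ meet transversally, and $D_S=Z_S^m$. The map $\pi$ restricts to $\pi_S\colon D_S\to Z_S$, which factors through every $Z^k_S$.
\item We have $\pi^{-1}(G)=\sum_{H\geq G}D_H$. For $l\geq k$, the preimage of $G_k^{(l)}$ in $Y$ is $D_{G_k}$.
\item If $G_k\notin S$, then $Z_S^k$ is the blowup of $Z_S^{k-1}$ along $Z^{k-1}_{S\cup G_k}$, which is empty or of pure codimension $d_{S\cup G_k}(G_k)$. The exceptional divisor is $Z^k_{S\cup G_k}=Z_S^k\cap G_k^{(k)}$.
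\end{enumerate}
\end{proposition}

\begin{proof}
In a building set of divisors, all the members through a point are factors of their join. So they are transversal and form a nested set there. With Lemma \ref{lem:step}(1) this proves (1). Part (2) follows by iterating Lemma \ref{lem:step}(2). Part (3) is Lemma \ref{lem:step}(3) together with Lemma \ref{lem:loci}(4). Here the number $d_{S\cup G_k}(G_k)$ is the same in $Y_{k-1}$ as in $X$, by the description of inclusions given above.
\end{proof}

\section{Presentation of the cohomology ring}\label{sec:presentation}

\begin{definition}\label{def:face}
The \emph{face ring} of $\G$ with coefficients in $h$ is
\[
\FF=\bigoplus_{\mu\in\NN^\G}h(Z_{\supp\mu})\,t^\mu,\qquad \alpha t^\mu\cdot\beta t^\nu=(\alpha\beta)\,t^{\mu+\nu},
\]
where $\alpha$ and $\beta$ are restricted to $Z_{\supp(\mu+\nu)}$ before being multiplied.
\end{definition}

This is an $h(X)$-algebra. With constant coefficients it is the face ring of a simplicial poset \cite{Sta91}, which is used in \cite{GiPS24}. Face rings with varying coefficients go back to \cite{BDP90}. Let $\one_S$ be the indicator function of $S$, and put
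\[
t_S=t^{\one_S},\qquad \tau_G=\sum_{H\geq G}t_H .
\]

Let $S$ be nested and $G\in\max S$. Let $\iota\colon Z_S\to Z_{S\setminus G}$ be the inclusion. Its normal bundle $N$ has rank $d=d_S(G)$. The locus $Z_S$ is open and closed in $Z_{S\setminus G}\cap G$, and the latter contains $Z_{(S\setminus G)\cup H}$ for every $H\geq G$. Given $\alpha\in h(Z_S)$, extend it by zero to $Z_{S\setminus G}\cap G$ and call $\alpha^H$ its restriction to $Z_{(S\setminus G)\cup H}$. We define
\begin{equation}\label{eq:relation}
\rho_{S,G}(\alpha)=\iota_*(\alpha)\,t_{S\setminus G}-\sum_{q=0}^{d-1}(-\tau_G)^{d-1-q}\sum_{H\geq G}\bigl(\alpha\,c_q(N)\bigr)^H\,t_{(S\setminus G)\cup H}.
\end{equation}
For a single blowup and $\alpha=1$, this is Keel's relation \cite{Kee92}.

\begin{definition}
Let $R(X,\G)=\FF/I$, where the ideal $I$ is generated by the elements $\rho_{S,G}(\alpha)$ such that $S$ is nested, $G\in\max S$, $S\setminus G$ is an antichain and $\alpha\in h(Z_S)$.
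\end{definition}

In $h(Y)$ consider the central classes
\[
\delta_G=c_1(\OO(D_G)),\qquad \epsilon_G=g\Bigl(\delta_G,\,c_1\Bigl(\OO\Bigl(\sum_{H>G}D_H\Bigr)\Bigr)\Bigr).
\]
Each $\epsilon_G$ is a unit, and it equals $1$ in singular cohomology and in Chow theory. Let $j_S\colon D_S\to Y$ be the inclusion. Define $\Phi\colon\FF\to h(Y)$ by
\[
\Phi(\alpha t^\mu)=j_{S*}(\pi_S^*\alpha)\prod_{G\in S}\epsilon_G^{\mu(G)}\delta_G^{\mu(G)-1},\qquad S=\supp\mu .
\]

\begin{theorem}\label{thm:main}
Let $\G$ be any building set in a smooth connected variety $X$, and let $h$ be any oriented cohomology theory as in Section \ref{sec:blowups}. Then $\Phi$ induces an isomorphism of $h(X)$-algebras
\[
R(X,\G)\simeq h(Y(X,\G)).
\]
\end{theorem}

The proof is completed in Section \ref{sec:proof}. Here we show that the map is well defined.

\begin{lemma}\label{lem:hom}
The map $\Phi$ is a homomorphism of $h(X)$-algebras.
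\end{lemma}

\begin{proof}
On $h(X)$ the map is $\pi^*$. The strata $D_S$ and $D_{S'}$ are transversal inside $D_{S\cap S'}$, whose normal bundle in $Y$ is $\bigoplus_{G\in S\cap S'}\OO(D_G)$. So (H2) gives
\[
j_{S*}(a)\,j_{S'*}(b)=j_{S\cup S'\,*}(ab)\prod_{G\in S\cap S'}\delta_G ,
\]
with $a$ and $b$ restricted to $D_{S\cup S'}$. This is the required identity.
\end{proof}

The units $\epsilon_G$ are chosen so that the first identity below holds. For hyperplane arrangements, the idea of removing the formal group law by working with the classes $c_1(\OO(\pi^{-1}(G)))$ underlies the simplicial presentations of \cite{LLPP24,GP26}.

\begin{lemma}\label{lem:relations}
For every $G\in\G$ we have $\Phi(\tau_G)=c_1(\OO(\pi^{-1}(G)))$. If $S$ is nested, $G\in\max S$ and $\alpha\in h(Z_S)$, then in $h(D_{S\setminus G})$
\begin{equation}\label{eq:onstratum}
\pi_{S\setminus G}^*\iota_*\alpha=\sum_{q=0}^{d-1}\Phi(-\tau_G)^{d-1-q}\sum_{H\geq G}\epsilon_H\,j^H_*\,\pi_{(S\setminus G)\cup H}^*\bigl(\alpha\,c_q(N)\bigr)^H,
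\end{equation}
where $j^H$ is the inclusion of $D_{(S\setminus G)\cup H}$ in $D_{S\setminus G}$. In particular $\Phi(I)=0$.
\end{lemma}

\begin{proof}
List $\G_{\geq G}$ as $H_1,\dots,H_n$ in the order of Section \ref{sec:models}, and put
\[
\epsilon'_l=g\bigl(\delta_{H_l},c_1(\OO(D_{H_1}+\dots+D_{H_{l-1}}))\bigr).
\]
Every $H>H_l$ precedes $H_l$ in the list. The other predecessors are incomparable with $H_l$, so their divisors miss $D_{H_l}$ by Lemma \ref{lem:loci}(3). Hence $\epsilon'_l$ and $\epsilon_{H_l}$ have the same restriction to $D_{H_l}$, and $\delta_{H_l}\epsilon'_l=\delta_{H_l}\epsilon_{H_l}=\Phi(t_{H_l})$. Summing over $l$ and using (H4) and Proposition \ref{prop:tower}(2), we get the first claim.

No $H_l$ belongs to $S\setminus G$, because $G$ is maximal in $S$. So the preimage of $Z_{S\setminus G}\cap G$ under $\pi_{S\setminus G}$ is the divisor $\sum_lD_{(S\setminus G)\cup H_l}$ of $D_{S\setminus G}$. The preimage of its open and closed part $Z_S$ is $E=\sum_lE_l$, where $E_l$ is the union of the components of $D_{(S\setminus G)\cup H_l}$ lying over $Z_S$. The remaining components miss $E$. Thus $\OO(E_l)$ and $\OO(D_{H_l})$ have the same restriction to $E$. Apply Proposition \ref{prop:pullback} to $\pi_{S\setminus G}$ and $Z_S$. On $E_l$, the classes $\lambda$ and $\epsilon_l$ of that proposition agree with $\Phi(\tau_G)$ and $\epsilon_{H_l}$. This gives \eqref{eq:onstratum}.

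Finally, push \eqref{eq:onstratum} forward to $Y$ and multiply by $\prod_{K\in S\setminus G}\epsilon_K$. The result is $\Phi(\rho_{S,G}(\alpha))=0$.
\end{proof}

\begin{example}
For $\G=\{G_1,G_2\}$ as in Example \ref{ex:running}, write $t_i=t_{G_i}$ and let $N_i$ be the normal bundle of $G_i$. The ideal $I$ is generated by the elements
\[
\iota_*(\alpha)-\alpha\,c_1(N_1)\,t_1+\alpha\,t_1^2\quad(\alpha\in h(G_1)),\qquad
\iota_*(1_{z_i})\,t_1+1_{z_i}t_1t_2^2\quad(1\leq i\leq c),
\]
and by those obtained by exchanging $G_1$ and $G_2$. Here $1_{z_i}$ is the unit of $h(z_i)$, and $\iota_*(1_{z_i})$ is the class of $z_i$ in $h(G_1)$.
\end{example}

\section{An additive decomposition}\label{sec:additive}

In view of Section \ref{sec:strata} we treat all strata at once. Fix a nested set $\Sigma$; for Theorem \ref{thm:main} only $\Sigma=\emptyset$ is needed. For $\mu\in\NN^\G$ put $S(\mu)=\Sigma\cup\supp\mu$, and let
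\[
\FF_\Sigma=\bigoplus_{\mu}h(Z_{S(\mu)})\,t^\mu ,
\]
with the product of Definition \ref{def:face}. Writing $S=S(\mu)$ and $j\colon D_S\to D_\Sigma$, define $\Phi_\Sigma\colon\FF_\Sigma\to h(D_\Sigma)$ by
\begin{equation}\label{eq:PhiSigma}
\Phi_\Sigma(\alpha t^\mu)=j_*(\pi_S^*\alpha)\prod_{G\in\Sigma}(\epsilon_G\delta_G)^{\mu(G)}\prod_{G\in S\setminus\Sigma}\epsilon_G^{\mu(G)}\delta_G^{\mu(G)-1}.
\end{equation}

\begin{definition}
A function $\mu$ is \emph{admissible} for $\Sigma$ if $S=S(\mu)$ is nested and $\mu(G)<d_S(G)$ for every $G\in S$.
\end{definition}

Admissible functions come from \cite{Yuz97,Gai97}. For $\Sigma=\emptyset$, decompositions of the following kind are known for the Chow groups of simple arrangements \cite{Li09b} and for toric models \cite{GPS22,GiPS24}.

\begin{theorem}\label{thm:additive}
The map $\Phi_\Sigma$ restricts to a bijection
\[
\bigoplus_{\mu\textnormal{ admissible}}h(Z_{S(\mu)})\,t^\mu\longrightarrow h(D_\Sigma).
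\]
\end{theorem}

\begin{proof}
For $0\leq k\leq m$, let $M_k$ be the set of functions $\mu$ supported in $\{G_{k+1},\dots,G_m\}$ such that $S=S(\mu)$ is nested and $\mu(G_l)<d_S(G_l)$ for all $G_l\in S$ with $l>k$. Define
\[
\Psi_k\colon\bigoplus_{\mu\in M_k}h(Z^k_{S(\mu)})\,t^\mu\to h(D_\Sigma)
\]
by \eqref{eq:PhiSigma}, with the map $D_S\to Z_S^k$ in place of $\pi_S$. Then $\Psi_m$ is the identity and $\Psi_0$ is the map of the statement. It suffices to show that $\Psi_{k-1}$ is $\Psi_k$ composed with a bijection.

Put $G=G_k$. The number $d_S(G_l)$ involves only $G_l$ and the members of $S$ of larger index. So $M_{k-1}$ consists of the functions $\mu+q\one_G$ with $\mu\in M_k$, where for $S=S(\mu)$ the range of $q$ is as follows:
\begin{itemize}
\item if $G\in\Sigma$, then $0\leq q<d_S(G)$;
\item if $G\notin\Sigma$, then either $q=0$, or $S\cup G$ is nested and $0<q<d_{S\cup G}(G)$.
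\end{itemize}
Let $L=\OO(\sum_{H>G}H^{(k-1)})$ on $Y_{k-1}$. By Proposition \ref{prop:tower}(2), the classes $\xi=c_1(\OO(G^{(k)}))$ and $\epsilon=g(\xi,c_1(L))$ on $Y_k$ pull back to $\delta_G$ and $\epsilon_G$.

Suppose that $G\in\Sigma$. By Proposition \ref{prop:tower}(3), $Z_S^k$ is the exceptional divisor of the blowup of $Z^{k-1}_{S\setminus G}$ along $Z_S^{k-1}$. By the first part of Lemma \ref{lem:blowup}, the assignment $\alpha t^{\mu+q\one_G}\mapsto\alpha\,\epsilon^q\xi^q\,t^\mu$ is a bijection between the sources of $\Psi_{k-1}$ and $\Psi_k$. Composing it with $\Psi_k$ gives $\Psi_{k-1}$.

Suppose that $G\notin\Sigma$. Then $Z_S^k$ is the blowup of $Z^{k-1}_S$ along $Z^{k-1}_{S\cup G}$, with exceptional divisor $j'\colon Z^k_{S\cup G}\to Z_S^k$. Send $\alpha t^\mu$ to its pullback, and send $\alpha t^{\mu+q\one_G}$ to $j'_*(\alpha\,\epsilon^q\xi^{q-1})\,t^\mu$ for $q>0$. By the second part of Lemma \ref{lem:blowup}, this is a bijection between the two sources. The preimage of $Z^k_{S\cup G}=Z^k_S\cap G^{(k)}$ in $D_S$ is the smooth divisor $D_{S\cup G}$, so the corresponding square is transversal. Base change shows that composing with $\Psi_k$ again gives $\Psi_{k-1}$.
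\end{proof}

In the running example we find
\[
h(Y)\simeq h(X)\oplus h(G_1)t_1\oplus h(G_2)t_2\oplus h(\pt)^c\,t_1t_2 .
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\FF^{\mathrm{adm}}\subseteq\FF$ be the sum of the terms with $\mu$ admissible for $\Sigma=\emptyset$. Order $\NN^\G$ as follows: $\mu'\prec\mu$ if $\mu'(G_l)<\mu(G_l)$ for the largest index $l$ at which the two functions differ. This is a well-order.

\begin{lemma}\label{lem:span}
We have $\FF=\FF^{\mathrm{adm}}+I$.
\end{lemma}

\begin{proof}
Consider $\alpha t^\mu$ with $S=\supp\mu$ nested and $\mu$ not admissible. Choose $G\in S$ with $\mu(G)\geq d=d_S(G)$. By induction, it is enough to find an element of $I$ equal to $\pm\alpha t^\mu$ plus terms with exponents $\mu'\prec\mu$.

If $G\in\max S$, let $A=\max(S\setminus G)$. Otherwise let $A=\max S_{<G}$. In both cases $A$ is an antichain, $A\cup G$ is nested, $G$ is maximal in it, and $d_{A\cup G}(G)=d$. Put $\nu=\mu-\one_A-d\,\one_G\in\NN^\G$.
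\begin{itemize}
\item If $G\in\max S$, then $Z_{A\cup G}=Z_S$ by Lemma \ref{lem:loci}(2). We take the element $t^\nu\cdot\rho_{A\cup G,G}(\alpha)$.
\item If $G\notin\max S$, then $\max S\subseteq\supp\nu\subseteq S$. So $Z_{\supp\nu}=Z_S$ and $\alpha t^\nu\in\FF$. We take the element $\alpha t^\nu\cdot\rho_{A\cup G,G}(1)$.
\end{itemize}
By \eqref{eq:relation}, every exponent in this element is obtained from $\mu-d\,\one_G$ by adding at most $d$ functions $\one_H$ with $H\geq G$. Adding $d$ copies of $\one_G$ gives the single term $(-1)^d\alpha t^\mu$. Any other exponent is smaller than $\mu$ at $G$, and elsewhere differs from $\mu$ only at members $H>G$. These have smaller index than $G$, so the exponent precedes $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:hom} and \ref{lem:relations}, $\Phi$ induces an algebra map $R(X,\G)\to h(Y)$. In the composition
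\[
\FF^{\mathrm{adm}}\to R(X,\G)\to h(Y)
\]
the first map is onto by Lemma \ref{lem:span}, and the composite is bijective by Theorem \ref{thm:additive}. Hence both maps are bijective.
\end{proof}

\section{Surjective restrictions and toric wonderful models}\label{sec:toric}

\subsection{One generator for each layer}

Assume that for every layer $x$ the restriction $h(X)\to h(x)$ is onto, and let $J_x$ be its kernel. Take a central variable $t_x$ for each layer $x\neq\hat0$, and put $t_{\hat0}=1$. For a component $z$ of $Z_S$ write
\[
t_{S,z}=t_z\prod_{K\in S\setminus F(z)}t_K .
\]
Call a pair of layers $x'<x$ \emph{elementary} if exactly one factor $G$ of $x$ is not a factor of $x'$. For such a pair let $d=\cd x-\cd x'$. Choose $\kappa\in h(X)$ lifting the class of $x$ in $h(x')$. Choose $\gamma_q\in h(X)$ lifting the Chern classes of the normal bundle of $x$ in $x'$, with $\gamma_0=1$. Put
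\[
\theta_{x',x}=\sum_{H\geq G}\ \sum_z\ t_{F(x')\cup H,\,z},
\]
where $z$ runs over the components of $Z_{F(x')\cup H}$ contained in $x$.

\begin{theorem}\label{thm:surjective}
Under this assumption, $h(Y(X,\G))$ is the quotient of $h(X)[t_x\mid x\in\LL\setminus\hat0]$ by the ideal generated by:
\begin{enumerate}[label=\roman*)]
\item $J_x\,t_x$, for all layers $x\neq\hat0$;
\item $t_xt_y-\prod_{K\in F(x)\cap F(y)}t_K\cdot\sum_zt_{F(x)\cup F(y),\,z}$, for all layers $x,y\neq\hat0$, where $z$ runs over the components of $Z_{F(x)\cup F(y)}$ contained in $x\cap y$;
\item $\kappa\,t_{x'}-\theta_{x',x}\sum_{q=0}^{d-1}\gamma_q(-\tau_G)^{d-1-q}$, for all elementary pairs $x'<x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the quotient by i) and ii). For a component $z$ of $Z_S$, let $1_z\in h(Z_S)$ be its idempotent. Sending $t_x$ to $1_xt_{F(x)}$ defines an algebra map $P\to\FF$, which takes $t_{S,z}$ to $1_zt_S$. We claim that it is bijective.

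By ii) and induction on the number of variables in a monomial, $P$ is spanned over $h(X)$ by the monomials $t_zt^\nu$, where $t^\nu=\prod_Kt_K^{\nu(K)}$ and $\supp\nu\subseteq\G_{\leq z}$. Moreover, for every antichain $A\subseteq\G$, repeated use of ii) gives
\begin{equation}\label{eq:product}
\prod_{K\in A}t_K=\sum_{w\text{ component of }Z_A}t_w .
\end{equation}
Suppose that $F(z)\cup\supp\nu$ is not nested along $z$. By Lemma \ref{lem:factors}, it contains an antichain $A$ that lies below a single factor of $z$ and is not the set of factors of its join along $z$. Then $|A|\geq2$, so $A\subseteq\supp\nu$. Each $w$ in \eqref{eq:product} is a component of $\bigcap_{K\in A}K$ other than the one containing $z$. Thus $w\cap z=\emptyset$, and $t_wt_z=0$ by ii). Hence $t_zt^\nu=0$.

The remaining monomials $t_zt^\nu$ are killed by $J_z$. They map bijectively to the elements $1_zt^\mu$, where $\mu=\nu+\one_{F(z)}$ and $z$ is a component of $Z_{\supp\mu}$. Since $\FF$ is the direct sum of the modules $(h(X)/J_z)\,1_zt^\mu$, the claim follows.

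By the projection formula, $\rho_{S,G}$ is $h(X)$-linear. So $I$ is generated by the elements $\rho_{S,G}(1_x)$, with $S\setminus G$ an antichain and $x$ a component of $Z_S$. Let $x'$ be the component of $Z_{S\setminus G}$ containing $x$. Then $x'<x$ is elementary, and by Lemma \ref{lem:factors} every elementary pair arises in this way, with $S=F(x')\cup G$. The element $\rho_{S,G}(1_x)$ is the image of iii). Now apply Theorem \ref{thm:main}.
\end{proof}

If intersections are connected, then $t_x=\prod_{G\in F(x)}t_G$ by \eqref{eq:product}. For $h=A^*$ this is the case treated in \cite{GGG26}.

\begin{corollary}\label{cor:exceptional}
If $\G$ is a building set of linear subspaces of $\PP^n$, then $h(Y)\simeq A^*(Y)\otimes_\ZZ h(\pt)$ as $h(\pt)$-algebras.
\end{corollary}

\begin{proof}
Let $y=c_1(\OO(1))$. Then $h(\PP^n)=h(\pt)[y]/(y^{n+1})$ and $J_x=(y^{\dim x+1})$, and we can take $\kappa=y^d$ and $\gamma_q=\binom dqy^q$. So the relations have integer coefficients that do not depend on $h$.
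\end{proof}

For hyperplane arrangements this isomorphism was found in \cite{LLPP24} for $K$-theory, and in \cite{GP26} for cobordism and the maximal building set.

\subsection{Toric arrangements}

Let $T$ be a complex torus with character group $X^*(T)$, and let $V=\Hom(X^*(T),\RR)$. Let $\G$ be a building set in $T$ whose members are cosets of subtori. Each layer $x$ is a coset of a subtorus $T_x$. Let $\Gamma_x$ be the group of characters that are constant on $x$, and let $V_x\subseteq V$ be its annihilator.

\begin{definition}
A smooth complete fan $\Delta$ in $V$ is \emph{adapted} to $\G$ if $C\cap V_G$ is a face of $C$ for every $C\in\Delta$ and every $G\in\G$.
\end{definition}

The condition passes to all layers, and it holds for every fan with the equal sign property of \cite{DG18}. The cones contained in $V_x$ then form a smooth complete fan $\Delta_x$ in $V_x$. Recall from \cite{Ful93} that $B=H^*(X_\Delta;\ZZ)=A^*(X_\Delta)$ is generated by the classes $c_r$ of the invariant divisors, indexed by the primitive vectors $r$ of the rays. The relations are the products over sets of rays that span no cone, and the sums $\sum_r\langle\chi,r\rangle c_r$ for $\chi\in X^*(T)$. The following lemma is proved in \cite{DG18,DG19} for equal sign fans.

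\begin{lemma}\label{lem:toric}
Let $\Delta$ be adapted to $\G$. The closures in $X_\Delta$ of the members of $\G$ form a building set, with the same poset of layers and the same codimensions. For layers $x'<x$, the normal bundle of $\bar x$ in $\bar x'$ is trivial. The map $B\to H^*(\bar x;\ZZ)=A^*(\bar x)$ is onto, with kernel generated by the $c_r$ with $r\notin V_x$.
\end{lemma}

\begin{proof}
The orbits of the cones of $\Delta_x$ form an open set $O_x\simeq X_{\Delta_x}\times T/T_x$. Let $C\not\subseteq V_x$ be a cone of $\Delta$. Since $C\cap V_x$ is a face, the image of $C$ in $V/V_x$ is nonzero and strongly convex. So some $\chi\in\Gamma_x$ is nonnegative and not identically zero on $C$. This character is regular near the orbit of $C$ and vanishes on it, while it is a nonzero constant on $x$. Therefore $\bar x\subseteq O_x$, and $\bar x\simeq X_{\Delta_x}$ is a fibre of $O_x\to T/T_x$.

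Similarly $\bar x'\cap O_x$ is the preimage of $x'/T_x$, so the normal bundle is trivial. The divisor of $r$ cuts on $\bar x$ the divisor of $r$ if $r\in V_x$, and misses $\bar x$ otherwise. Comparing the presentations of the two rings gives the kernel.

Finally, an intersection of closures $\bar x_i$ lies in $\bigcap_iO_{x_i}$. This open set is a product over $T/T'$, where $T'$ is the identity component of $\bigcap_iT_{x_i}$. In it the intersection is the preimage of the finite reduced scheme $(\bigcap_ix_i)/T'$. So it is smooth, and its components are the closures of the components of $\bigcap_ix_i$. Transversality of the factors now follows from the codimensions.
\end{proof}

Let $x'<x$ and $d=\cd x-\cd x'$. Choose $\chi_1,\dots,\chi_d\in\Gamma_x$ giving a basis of $\Gamma_x/\Gamma_{x'}$, and regard them as a linear map $\chi\colon V_{x'}\to\RR^d$. Choose $v\in\ZZ^d$ outside the span of any $d-1$ of the vectors $\chi(r)$, $r\in V_{x'}$. Put
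\begin{equation}\label{eq:kappa}
\kappa_{x',x}=\sum_{C}\ \bigl|\det(\langle\chi_i,r\rangle)_{1\leq i\leq d,\ r\in C}\bigr|\ \prod_{r\in C}c_r\ \in B,
\end{equation}
where $C$ runs over the $d$-dimensional cones of $\Delta_{x'}$ with $v\in\chi(C)$. The displacement formula of Fulton and Sturmfels \cite[Lemma 4.4]{FS97} says that the restriction of \eqref{eq:kappa} to $X_{\Delta_{x'}}$ is the class of the closure of the subtorus $T_x$. By translation, this is the class of $\bar x$ in $\bar x'$. Theorem \ref{thm:surjective} and Lemma \ref{lem:toric} therefore give the following result.

\begin{theorem}\label{thm:toric}
Let $\Delta$ be any smooth complete fan adapted to $\G$. The integral cohomology ring and the Chow ring of $Y(X_\Delta,\G)$ are both the quotient of $B[t_x\mid x\in\LL\setminus\hat0]$, with $t_x$ of cohomological degree $2|F(x)|$, by the ideal generated by:
\begin{enumerate}[label=\roman*)]
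\item $c_rt_x$, for $r\notin V_x$;
\item the elements \textnormal{ii)} of Theorem \ref{thm:surjective};
\item $\kappa_{x',x}\,t_{x'}-\theta_{x',x}\,(-\tau_G)^{d-1}$, for all elementary pairs $x'<x$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that each $\chi_i$ has constant sign on every cone. Then $\chi$ defines a morphism $\bar x'\to(\PP^1)^d$ having $\bar x$ as a fibre, and one may replace \eqref{eq:kappa} by $\prod_i\bigl(-\sum_r\min(0,\langle\chi_i,r\rangle)c_r\bigr)$. The relations iii) are then among those of \cite[\S5]{GiPS24}, where there is a generator for every $t_{S,z}$. This product formula does need the sign condition, as pointed out in \cite{MP22}. For instance, the fan of $\PP^2$ is adapted to every finite set of points of $T$, but no nontrivial character has constant sign on each of its cones.
\end{remark}

\begin{remark}
Theorem \ref{thm:surjective} also applies, with $h=H^*(-;\ZZ)$, to translates of abelian subvarieties in a complex abelian variety. There $\gamma_q=0$ for $q>0$, and $J_x$ is generated by its part $J_x^1$ of degree one. The class $\kappa$ is the product of a positively oriented basis of $J^1_x/J^1_{x'}$.
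\end{remark}

\subsection{Generation by divisors}

\begin{theorem}\label{thm:generation}
Let $h$ be integral singular cohomology or the Chow ring, and assume that $h(X)\to h(x)$ is onto for every layer $x$. The following are equivalent:
\begin{enumerate}
\item the classes $[D_G]$ generate $h(Y)$ as an $h(X)$-algebra;
\item $Z_A$ is connected or empty for every antichain $A\subseteq\G$ whose members all have codimension at least two.
\end{enumerate}
For a toric wonderful model, they hold if and only if $H^*(Y;\ZZ)$ is generated by $H^2(Y;\ZZ)$.
\end{theorem}

\begin{proof}
We first remove the divisors from $\G$. If a layer is a join of members of codimension at least two, then it is the join of its factors of codimension at least two. By transversality it has no other factor. So these members form a building set, with the same factors and the same nested loci. Its wonderful model is still $Y$, because the divisors can be blown up last. The subalgebra in (1) does not change either, since $[D_G]=\pi^*[G]-\sum_{H>G}[D_H]$ for a divisor $G$. We may thus assume that $\G$ contains no divisor.

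If (2) holds, then $t_x=\prod_{G\in F(x)}t_G$ by \eqref{eq:product}, and (1) follows.

Otherwise, choose an antichain $A$, minimal under inclusion, such that $Z_A$ has two distinct components $z_1,z_2$. Then $|A|\geq2$. Define a ring map $h(X)[t_x]\to\ZZ[\eta]/(\eta^2)$ by killing the classes of positive degree in $h(X)$ and setting
\[
t_{z_1}\mapsto\eta,\qquad t_{z_2}\mapsto-\eta,\qquad t_x\mapsto0\ \text{ for all other }x\neq\hat0 .
\]
We check that it kills the relations of Theorem \ref{thm:surjective}, taken with homogeneous lifts. This is clear for i). A relation ii) has $t_{z_1}$ or $t_{z_2}$ as a linear term only if $A=F(x)\sqcup F(y)$. In that case $x=Z_{F(x)}$ and $y=Z_{F(y)}$ by minimality, so both terms occur and their images cancel.

In iii) only $\theta_{x',x}(-\tau_G)^{d-1}$ could survive, and it has no linear term if $d\geq2$. If $d=1$, some member of $F(x')$ lies below $G$, because $G$ is not a divisor. Then no $F(x')\cup H$ with $H\geq G$ is an antichain, so $\theta_{x',x}$ has no linear term.

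The map therefore descends to $h(Y)$. It sends $h(X)$ and all the $t_G$ into $\ZZ$, but it sends $t_{z_1}$ to $\eta$. Hence (1) fails.

In the toric case $B$ is generated in degree two, and $H^2(Y;\ZZ)$ is spanned by $H^2(X_\Delta;\ZZ)$ and the classes $[D_G]$. This gives the last claim.
\end{proof}

\begin{example}
Condition (2) holds for well-connected building sets. It also holds whenever $\dim X\leq3$, and so in the running example of \cite{GiPS24}, which is not well-connected. It first fails in dimension four: the subtori $\{u_1=u_2=1\}$ and $\{u_1u_3^c=u_4=1\}$ of $(\CC^*)^4$, with $c>1$, meet transversally in $c$ points, as in Example \ref{ex:running}.
\end{example}

\section{The cohomology rings of the strata}\label{sec:strata}

Fix a nested set $\Sigma$ and recall $\FF_\Sigma$ and $\Phi_\Sigma$ from Section \ref{sec:additive}. Let $S\supseteq\Sigma$ be nested, $G\in S$ and $\alpha\in h(Z_S)$. Put $d=d_S(G)$ and $S'=S\setminus(\Sigma\cup G)$. We define an element $\rho^\Sigma_{S,G}(\alpha)\in\FF_\Sigma$ as follows.
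\begin{enumerate}[label=(\alph*)]
\item If $G\in(\max S)\setminus\Sigma$, it is given by \eqref{eq:relation}, with the monomials $t_{S\setminus G}$ and $t_{(S\setminus G)\cup H}$ replaced by $t_{S'}$ and $t_{S'\cup H}$.
\item Otherwise $Z_{\Sigma\cup S'}=Z_S\subseteq G$, by Lemma \ref{lem:loci}(2). We let $N$ be the normal bundle of $G$ in $Z_{S_{<G}}$, and put
\[
\rho^\Sigma_{S,G}(\alpha)=\sum_{q=0}^d(-\tau_G)^{d-q}\,\alpha\,c_q(N)\,t_{S'}.
\]
\end{enumerate}

\begin{theorem}\label{thm:strata}
The map $\Phi_\Sigma\colon\FF_\Sigma\to h(D_\Sigma)$ is a surjective ring homomorphism, and its kernel is generated by the elements $\rho^\Sigma_{S,G}(\alpha)$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lem:hom} applies in $D_\Sigma$ to the divisors $D_{\Sigma\cup G}$ with $G\notin\Sigma$. So $\Phi_\Sigma$ is multiplicative, and it sends $t_G$ to the restriction of $\epsilon_G\delta_G$ for every $G$. The elements (a) are in the kernel, as we see by pushing \eqref{eq:onstratum} forward to $D_\Sigma$.

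For (b), the preimage of $G$ under $D_{S_{<G}}\to Z_{S_{<G}}$ is the divisor $E$ cut by $\pi^{-1}(G)$. The conormal bundle of $G$ surjects onto that of $E$. So on $E$ the line bundle $\OO(\pi^{-1}(G))$ is a subbundle of $N$, with quotient of rank $d-1$. The stratum $D_{\Sigma\cup S'}$ lies in $E$. On this stratum, the Whitney formula and Lemma \ref{lem:relations} give $\sum_{q=0}^dc_q(N)\,\Phi(-\tau_G)^{d-q}=0$. Hence the elements (b) are in the kernel.

Finally, consider $\alpha t^\mu$ with $S=S(\mu)$ nested and $\mu(G)\geq d=d_S(G)$ for some $G\in S$. Put $\nu=\mu-\one_{S'}-d\,\one_G$. As in Lemma \ref{lem:span}, the element $t^\nu\rho^\Sigma_{S,G}(\alpha)$ equals $(-1)^d\alpha t^\mu$ plus terms with exponents $\mu'\prec\mu$. So the admissible terms span the quotient, and Theorem \ref{thm:additive} concludes the proof.
\end{proof}

Let $G\notin\Sigma$ with $\Sigma\cup G$ nested. By \eqref{eq:PhiSigma} and (H2), the restriction $h(D_\Sigma)\to h(D_{\Sigma\cup G})$ is induced by restricting coefficients. When $g=1$, the Gysin map in the other direction is $\alpha t^\mu\mapsto\alpha t^{\mu+\one_G}$. For a complex projective $X$, these maps give the product and the differential of Morgan's model \cite{Mor78} of $X\setminus\bigcup_GG$. Theorem \ref{thm:strata} thus makes that model explicit for every building set.

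\begin{thebibliography}{99}

\bibitem{BDP90} E. Bifet, C. De Concini and C. Procesi, \emph{Cohomology of regular embeddings}, Adv. Math. 82 (1990).

\bibitem{DZ26} A. Debnath and M. R. Zeng, \emph{Oriented cohomology rings of some moduli spaces via blowups}, arXiv:2604.14536.

\bibitem{DG18} C. De Concini and G. Gaiffi, \emph{Projective wonderful models for toric arrangements}, Adv. Math. 327 (2018).

\bibitem{DG19} C. De Concini and G. Gaiffi, \emph{Cohomology rings of compactifications of toric arrangements}, Algebr. Geom. Topol. 19 (2019).

\bibitem{DP95} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem{Deg18} F. D\'eglise, \emph{Orientation theory in arithmetic geometry}, in: $K$-Theory, Proceedings of the International Colloquium (Mumbai, 2016), 2018.

\bibitem{FK04} E. M. Feichtner and D. N. Kozlov, \emph{Incidence combinatorics of resolutions}, Selecta Math. 10 (2004).

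\bibitem{Ful93} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{Ful98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{FM94} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem{FS97} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem{Gai97} G. Gaiffi, \emph{Blowups and cohomology bases for De Concini--Procesi models of subspace arrangements}, Selecta Math. 3 (1997).

\bibitem{GPS22} G. Gaiffi, O. Papini and V. Siconolfi, \emph{A basis for the cohomology of compact models of toric arrangements}, arXiv:2205.00443.

\bibitem{GGG26} P. Gallardo, J. Gonz\'alez-Anaya and J. L. Gonz\'alez, \emph{The Chow ring of a wonderful compactification}, arXiv:2611.07507.

\bibitem{GP26} R. Gandhi and E. Partida, \emph{Algebraic cobordism rings of wonderful varieties and matroids}, arXiv:2606.12645.

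\bibitem{GiPS24} L. Giordani, R. Pagaria and V. Siconolfi, \emph{Cohomology rings of toric wonderful model}, arXiv:2410.03520.

\bibitem{Kee92} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem{LLPP24} M. Larson, S. Li, S. Payne and N. Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, Adv. Math. 441 (2024).

\bibitem{Li09} L. Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. 58 (2009).

\bibitem{Li09b} L. Li, \emph{Chow motive of Fulton--MacPherson configuration spaces and wonderful compactifications}, Michigan Math. J. 58 (2009).

\bibitem{MP22} L. Moci and R. Pagaria, \emph{On the cohomology of arrangements of subtori}, arXiv:2001.05180.

\bibitem{Mor78} J. W. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES 48 (1978).

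\bibitem{Pan03} I. Panin, \emph{Oriented cohomology theories of algebraic varieties}, $K$-Theory 30 (2003).

\bibitem{Pan09} I. Panin, \emph{Oriented cohomology theories of algebraic varieties II}, Homology Homotopy Appl. 11 (2009).

\bibitem{Pet17} D. Petersen, \emph{The Chow ring of a Fulton--MacPherson compactification}, Michigan Math. J. 66 (2017).

\bibitem{Sta91} R. P. Stanley, \emph{$f$-vectors and $h$-vectors of simplicial posets}, J. Pure Appl. Algebra 71 (1991).

\bibitem{Vis19} A. Vishik, \emph{Stable and unstable operations in algebraic cobordism}, arXiv:1209.5793.

\bibitem{Wei89} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

\bibitem{Yuz97} S. Yuzvinsky, \emph{Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and sums over trees}, Invent. Math. 127 (1997).

\end{thebibliography}

\end{document}
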